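\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title[Linearized Monge--Amp\`ere equations on convex domains]{Global H\"older estimates for linearized Monge--Amp\`ere equations in divergence form on arbitrary convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the validity of global H\"older estimates for the linearized Monge--Amp\`ere equation $\Phi^{ij}u_{ij}=\dv F$ on an arbitrary bounded convex domain, when the Monge--Amp\`ere density lies between two positive constants. For zero boundary values, one condition on the sections of the potential is necessary and sufficient in every dimension. For H\"older boundary values, two conditions are necessary and sufficient in dimensions $n\le4$, and they no longer give an estimate when $n\ge5$. On uniformly convex domains, a $C^{1,\sigma}$ bound for the potential with $\sigma>\max\{0,1-4/n\}$ suffices, and the exponent $1-4/n$ is sharp. The field $F$ may be bounded or in $L^q$ with $q$ large. In the plane every $q>2$ is allowed.
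\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

This paper determines when the linearized Monge--Amp\`ere equation with right-hand side in divergence form satisfies a global H\"older estimate; see Theorems \ref{zero} and \ref{main}. We assume neither smoothness of the boundary nor quadratic separation of the potential. The main tool is a boundary growth lemma valid on every convex domain. It leads to the gradient estimate for the Green's function in Theorem \ref{green}. Theorem \ref{example} shows that the restrictions on the dimension and on the H\"older exponent in our results are needed.

Throughout, $\Omega\subset\R^n$ ($n\ge2$) is a bounded convex domain, and $\phi\in C(\overline\Omega)\cap C^2(\Omega)$ is a convex function with
\begin{equation}\label{pinch}
0<\lambda\le\det D^2\phi\le\Lambda\quad\text{in }\Omega.
\end{equation}
The cofactor matrix $\Phi=(\det D^2\phi)(D^2\phi)^{-1}$ is divergence-free, so
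$Lu:=\Phi^{ij}u_{ij}=\dv(\Phi Du)$. We consider
\begin{equation}\label{DP}
Lu=\dv F\quad\text{in }\Omega,\qquad u=\varphi\quad\text{on }\p\Omega.
\end{equation}
A solution is a weak solution in $C(\overline\Omega)\cap W^{1,2}_{\rm loc}(\Omega)$. By the maximum principle there is at most one. Given $q>n$ and $\alpha\in(0,1]$, the property in question is the following.

\begin{itemize}
\item[(H)] There are $\beta\in(0,1)$ and $K$ such that, for all $F\in L^q(\Omega;\R^n)$ and $\varphi\in C^\alpha(\p\Omega)$, problem \eqref{DP} has a solution, and
\[
\|u\|_{C^\beta(\overline\Omega)}\le K\big(\|\varphi\|_{C^\alpha(\p\Omega)}+\|F\|_{L^q(\Omega)}\big).
\]
\end{itemize}

For $x\in\Omega$, write $d(x)=\dist(x,\p\Omega)$ and
\[
v_x(y)=\phi(y)-\phi(x)-D\phi(x)\cdot(y-x),\qquad S(x,h)=\{y\in\Omega:v_x(y)<h\}.
\]
We call the section $S(x,h)$ \emph{interior} if $S(x,h)\Subset\Omega$. For an open set $U\subset\Omega$ and $x\in U$, let $h_U(x)=\min_{\p U}v_x>0$. Thus $S(x,h)$ is interior exactly when $h<h_\Omega(x)$.

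Interior H\"older estimates for $F=0$ are due to Caffarelli and Guti\'errez \cite{CG}. Le treated bounded $F$ in the plane, first in the interior \cite{Le18} and then globally \cite{Le20}. The global theorem gives the estimate in (H) for $n=2$ and $q=\infty$ under the hypotheses
\begin{equation}\label{sep}
\begin{gathered}
\Omega\subset B_{1/\rho},\quad \Omega\text{ has an interior tangent ball of radius $\rho$ at each boundary point},\\
\phi\in C^{0,1}(\overline\Omega),\qquad \rho|x-y|^2\le v_x(y)\le\rho^{-1}|x-y|^2\quad\text{for }x,y\in\p\Omega.
\end{gathered}
\end{equation}
Higher-dimensional results with additional assumptions on $F$ appear in \cite{W,CWZ,GL}. Recently Cui, Gu, Le, Wang and Zhou \cite{CGLWZ} removed these assumptions. They proved the estimate in (H) for $n\ge3$ and large $q$, when $\Omega$ is uniformly convex and both $\p\Omega$ and $\phi|_{\p\Omega}$ are $C^3$. These hypotheses imply \eqref{sep} by \cite[Proposition 3.2]{S}. To our knowledge, \cite{Le20} and \cite{CGLWZ} are the strongest global results so far. Both lie within the scope of Savin's boundary localization theorem \cite{S}.

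We replace these hypotheses by two conditions, which turn out to be necessary.

\begin{itemize}
\item[(A)] There are $\theta\in(0,1-\frac n{2q})$ and $M$ such that $B_{h^\theta/M}(x)\subset S(x,h)$ for every interior section.
\item[(B)] There are $\tau\in(0,1]$ and $M$ such that $\diam S(x,h)\le Md(x)^\tau$ for every interior section.
\end{itemize}

Let $\e_*=\e_*(n,\Lambda/\lambda)>0$ be the exponent in the interior $W^{2,1+\e_*}$ estimate for \eqref{pinch}, recalled in (S4) below. We assume that
\begin{equation}\label{range}
n<q\le\infty,\qquad\text{and}\quad q\ge q_*:=2+2/\e_*\ \text{ if }n\ge3.
\end{equation}
This allows $q=\infty$ in all cases. It allows every $q>n$ if $n=2$, and also if $\Lambda/\lambda$ is close to $1$, since $\e_*$ can then be taken large \cite{C90}.

\begin{theorem}[Zero boundary values]\label{zero}
Assume \eqref{pinch} and \eqref{range}. In every dimension, {\rm(H)} restricted to $\varphi=0$ holds if and only if {\rm(A)} holds.
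\end{theorem}

\begin{theorem}[Global H\"older estimates]\label{main}
Assume \eqref{pinch} and \eqref{range}.
\begin{itemize}
\item[(i)] In every dimension, {\rm(H)} implies {\rm(A)} and {\rm(B)}.
\item[(ii)] If $n\le4$, then {\rm(A)} and {\rm(B)} imply {\rm(H)}.
\item[(iii)] If $n\ge5$, then {\rm(A)} and {\rm(B)} imply {\rm(H)} provided that either $\phi\in C^{1,\sigma}(\overline\Omega)$ for some $\sigma>1-4/n$, or $h_\Omega\ge d^m/M$ for some $m,M>0$.
\end{itemize}
\end{theorem}

All implications are quantitative. The constants in each conclusion depend only on $n,\lambda,\Lambda,q,\alpha$, $\diam\Omega$ and the constants and norms in the hypotheses. In Theorem \ref{main}(ii) and (iii) they depend also on $\osc_\Omega\phi$.

\begin{corollary}\label{cor}
Assume \eqref{pinch} and \eqref{range}, and let $\sigma\in(0,1]$. Then {\rm(H)} holds in each of the following cases.
\begin{itemize}
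\item[(a)] $\Omega$ is uniformly convex, $\phi\in C^{1,\sigma}(\overline\Omega)$, $\sigma>1-4/n$, and $q>\frac{n(1+\sigma)}{2\sigma}$.
\item[(b)] $\Omega$ is any bounded convex domain, $\rho|x-y|^m\le v_x(y)\le\rho^{-1}|x-y|^{1+\sigma}$ in $\Omega\times\Omega$ for some $\rho,m>0$, and $q>\frac{n(1+\sigma)}{2\sigma}$.
\item[(c)] \eqref{sep} holds and $q$ is large, depending only on $n,\lambda,\Lambda$.
\end{itemize}
\end{corollary}

Uniform convexity means that each boundary point lies on the boundary of a ball of fixed radius $R$ containing $\Omega$. Case (c) contains the global estimate of \cite{Le20} and, for large $q$, that of \cite{CGLWZ}. Case (b) allows polytopes.

Case (a) requires no modulus of strict convexity. For example, let $n\ge3$ and fix a small $\delta>0$. Then (a) applies in $B_1$, uniformly as $\e\to0$, to the regularized Pogorelov potentials $(\e^2+|x'|^2)^{1-1/n}(1+\delta x_n^2)$. For these potentials $h_\Omega(0)\to0$, so the interior estimates of \cite{CG} give no uniform modulus of continuity at the origin.

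\begin{theorem}[Sharpness]\label{example}
Let $n\ge5$ and $\Lambda>1$. There are convex functions $\phi_\e\in C^\infty(\overline{B_1})$, bounded in $C^{1,1-4/n}(\overline{B_1})$ and satisfying $1\le\det D^2\phi_\e\le\Lambda$, with the following property. The solutions $u_\e$ of \eqref{DP} with $F=0$ and $\varphi=x_n^2$ satisfy
\[
\osc_{B_{600\e}}u_\e\ge1/4\quad\text{for all small }\e>0.
\]
Conditions {\rm(A)}, with $q=\infty$, and {\rm(B)} hold uniformly in $\e$.
\end{theorem}

Two questions are left open. We do not know whether (A) is sufficient when $n\ge3$ and $n<q<q_*$, although our proof of necessity covers that range. For $n\ge5$ and nonzero boundary values, we do not have a condition that is both necessary and sufficient.

The passage from gradient bounds for the Green's function to $L^\infty$ bounds follows \cite{Le20}. The use of the thickness of small sections to make dyadic contributions summable is the key idea of \cite{CGLWZ}. What is new here is the treatment of the boundary, the treatment of degenerating sections, and the converse statements.

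Section \ref{sG} contains the growth lemma and the estimate for the Green's function. Section \ref{sB} gives $L^\infty$ bounds and boundary estimates. The results above are proved in Section \ref{sH}.

The constants $c,C$ depend only on $n,\lambda,\Lambda$ until Theorem \ref{green}, and from there on they may depend on the data listed after Theorem \ref{main}. On a convex domain $V\Subset\Omega$, the operator $L$ is uniformly elliptic with continuous coefficients. We use the classical theory there only qualitatively: for solvability, for continuity up to $\p V$, for the Green's function $G_V$, and for $W^{2,s}_{\rm loc}$ regularity ($s<\infty$) when $Lu$ is bounded.

\section{Global $W^{1,p}$ estimates for the Green's function}\label{sG}

We use the following standard facts; see \cite{G,Le24}.

\begin{itemize}
\item[(S1)] Every section satisfies $|S(x,h)|\le Ch^{n/2}$, and $S(x,th)\subset x+t(S(x,h)-x)$ for $t\ge1$. If $S(x,h)$ is interior, there is a matrix $A$ with $\det A=1$ and $B_{c\sqrt h}\subset A^{-1}(S(x,h)-x)\subset B_{C\sqrt h}$.
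\item[(S2)] If $S(x,4h)$ is interior and $y\in S(x,h)$, then $S(y,ch)\subset S(x,2h)$ and $S(x,h)\subset S(y,Ch)$.
\item[(S3)] (Harnack inequality \cite{CG}.) If $S(x,2h)$ is interior and $w\ge0$ solves $Lw=0$ there, then $\sup_{S(x,h)}w\le C\inf_{S(x,h)}w$.
\item[(S4)] (\cite{DFS,Sch}.) If $S(0,2)$ is interior and $B_c\subset S(0,2)\subset B_C$, then $\|D^2\phi\|_{L^{1+\e_*}(S(0,1))}\le C'$.
\end{itemize}

To \emph{normalize} at height $h$ is to replace $\phi$ by $h^{-1}v_x(x_0+\sqrt hA\,\cdot)$ with $\det A=1$. This preserves \eqref{pinch} and the class of solutions of $Lw=0$.

For an open set $U\Subset\Omega$, $x\in U$ and $y\in S(x,h_U(x)/4)$, we have
\begin{equation}\label{comp}
c\,h_U(x)\le h_U(y)\le C\,h_U(x),\qquad v_y(x)\le Cv_x(y).
\end{equation}
The first and last inequalities follow directly from (S2). For the middle one, put $h=h_U(x)/4$. By (S2), the affine function $v_y-v_x$ is bounded by $Ch$ on $S(x,h)$. By (S1), it is then bounded by $Ch$ on $\overline{S(x,4h)}$, and this set meets $\p U$.

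Since the eigenvalues of $\Phi$ are at least $\lambda/\Delta\phi$, we also have
\begin{equation}\label{ell}
|\xi|^2\le\lambda^{-1}\Delta\phi\;\Phi\xi\cdot\xi\qquad(\xi\in\R^n).
\end{equation}
Finally, let $v\in C^2$ be convex, with $|Dv|\le C$ on a convex set $T\subset B_C$. The map $y\mapsto y+Dv(y)$ is injective, so
\begin{equation}\label{trace}
\int_T(\Delta v+\tr\operatorname{cof}D^2v)\le2\int_T\det(I+D^2v)\le C'.
\end{equation}

\begin{lemma}\label{bump}
Let $E=x_0+AB_1$ be an ellipsoid contained in a section $S(x,H)$. Let $\eta_0\in C_c^\infty(B_{1/2})$ and $\eta(y)=\eta_0(A^{-1}(y-x_0))$. Then
\[
\int(\Phi D\eta\cdot D\eta+|L\eta|)\le C(n,\eta_0)H^{n-1}/|E|.
\]
\end{lemma}

\begin{proof}
The function $\tilde v=H^{-1}v_x(x_0+A\,\cdot)$ maps $B_1$ to $[0,1]$, so $|D\tilde v|\le2$ in $B_{1/2}$. Its cofactor Hessian is $H^{1-n}(\det A)^2A^{-1}\Phi A^{-T}$. The integrand is at most $C\tr(A^{-1}\Phi A^{-T})$. Now change variables and apply \eqref{trace}.
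\end{proof}

The next lemma takes the place of boundary localization. Its proof uses both forms of $L$, combining a measure estimate with Moser's logarithmic estimate. For a related combination in the interior, see \cite{M}.

\begin{lemma}[Boundary growth lemma]\label{growth}
There is $\mu=\mu(n,\lambda,\Lambda)\in(0,1)$ with the following property. Let $V\subset\Omega$ be a convex domain, possibly $\Omega$ itself. Let $x\in V$, $H\ge4h_V(x)$, $T=V\cap S(x,H)$ and $N\ge0$. Suppose that $z\in C(\overline T)\cap W^{2,n}_{\rm loc}(T)$ satisfies
\[
Lz\ge0\ \text{ and }\ z\le N\ \text{ in }T,\qquad z\le0\ \text{ on }\p T\cap\p V.
\]
Then $z\le\mu N$ in $V\cap S(x,H/4)$.
\end{lemma}

\begin{proof}
We may take $N=1$. Put $w=1-z\ge0$ and $v=v_x$. By John's lemma we can normalize so that $H=1$ and $B_R\subset T\subset B_{nR}$. By (S1), $R\le C$. At each point of $\p T$, either $v=1$ or $w\ge1$.

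We use Aleksandrov's form of the ABP estimate; see \cite[Chapter 1]{G}. If $g\in C(\overline T)\cap W^{2,n}_{\rm loc}(T)$, $g\ge0$ on $\p T$, and $Lg\le n\det D^2\phi$, then
\begin{equation}\label{abp}
g^-(y)^n\le CR^{n-1}\dist(y,\p T)\,|\{g<0\}|\qquad(y\in T).
\end{equation}
Here we used that $\det D^2g\le(Lg/n)^n/\det\Phi\le\Lambda$ almost everywhere on the lower contact set.

Suppose that $w(y_0)<\e\le1/4$ at a point $y_0\in T$ with $v(y_0)<1/4$. We must bound $\e$ from below.

\emph{Step 1: $w$ is small on a set of definite measure.} Apply \eqref{abp} to $g=v+w/(4\e)-1$. We have $g(y_0)<-1/2$ and $\{g<0\}\subset\{w<4\e\}$. Hence
\[
2^{-n}\le CR^n|\{w<4\e\}|\le CR^{2n}.
\]
It follows that $R\ge c$ and $|\{w<4\e\}|\ge c_1$.

\emph{Step 2: $w$ is large on a set of definite measure.} Applying \eqref{abp} to $g=v+w-1$ gives
\[
w\ge1-v-C\dist(\cdot,\p T)^{1/n}.
\]
There is $\xi\in\p V\cap\p T$ with $v(\xi)\le1/4$. For $s\in(0,1)$, on the set $\xi+s(T-\xi)$ we have $v\le1/4+s$ and $\dist(\cdot,\p T)\le Cs$. Fixing a small $s$ yields $|\{w\ge1/2\}|\ge c_2$.

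\emph{Step 3: the logarithmic estimate.} Fix $s'\ge c$ such that $T'=(1-s')T$ satisfies $|T\setminus T'|\le\frac12\min\{c_1,c_2\}$. The set $T''=(1-s'/2)T$ has distance at least $c$ from $\p T$. Thus $|Dv|\le C$ in $T''$, and \eqref{trace} applies there.

Take $\eta\in C_c^\infty(T'')$ with $\eta=1$ on $T'$ and $|D\eta|\le C$. Put $f=\log(w+\e)$. Testing $Lw\le0$ with $\eta^2/(w+\e)$ gives
\[
\int_{T'}\Phi Df\cdot Df\le4\int\Phi D\eta\cdot D\eta\le C.
\]
By \eqref{ell}, \eqref{trace} and the Cauchy--Schwarz inequality, $\int_{T'}|Df|\le C$. The Poincar\'e inequality on the convex set $T'$, together with Steps 1 and 2, now gives
\[
\frac{c_1c_2}4\log\frac1{10\e}\le\int_{T'}\int_{T'}|f(y)-f(y')|\,dy\,dy'\le C.
\]
Hence $\e\ge c$.
\end{proof}

\begin{lemma}\label{layer}
For every convex domain $V\Subset\Omega$, $x_0\in V$ and $t>0$,
\[
\int_{\{h_V\le t\}}G_V(y,x_0)\,dy\le Ct.
\]
\end{lemma}

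\begin{proof}
Let $E=\{y\in V:h_V(y)\le t\}$. The integral equals $W(x_0)$, where $LW=-\chi_E$ in $V$ and $W=0$ on $\p V$. The open set $V\setminus E$ is compactly contained in $V$, and $LW=0$ there. So $N=\max W$ is attained at some $x\in E$.

The function $z=W+(v_x-4t)/(n\lambda)$ satisfies the hypotheses of Lemma \ref{growth} with $H=4t$. Therefore $N-4t/(n\lambda)=z(x)\le\mu N$.
\end{proof}

\begin{lemma}\label{grad}
Assume \eqref{range}, and let $p\in[1,2)$ be the exponent conjugate to $q$. Suppose that $S(x,4h)$ is interior and $B_r(x)\subset S(x,h)$. If $w\ge0$ solves $Lw=0$ in $S(x,4h)$, then
\[
\frac1{|S(x,h)|}\int_{S(x,h)}|Dw|^p\le C\Big(\frac{w(x)}r\Big)^p.
\]
\end{lemma}

For $n=2$ this follows from the interior $C^{1,\alpha}$ estimate of Wang and Zhou \cite{WZ}. We include a short different proof of the Lipschitz bound we need. It is in the spirit of the univalence arguments of \cite{AN}.

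\begin{proof}
The matrix $A$ in (S1) satisfies $\|A^{-1}\|\le C\sqrt h/r$. After normalizing, it therefore suffices to prove $\|Dw\|_{L^p(S(0,1))}\le C$ when
\[
\phi=v_0,\qquad B_c\subset S(0,1)\subset S(0,4)\subset B_C,\qquad w(0)=1.
\]
By (S3), $w\le C$ in $S(0,2)$. The cutoff $\eta=(2-\phi)^+$ satisfies $\int\Phi D\eta\cdot D\eta=\int\eta L\phi\le C$. Caccioppoli's inequality then gives
\begin{equation}\label{cacc}
\int_{S(0,3/2)}\Phi Dw\cdot Dw\le C.
\end{equation}
If $n\ge3$, then $p/(2-p)\le1+\e_*$ by \eqref{range}. The claim follows from \eqref{ell}, \eqref{cacc}, (S4) and H\"older's inequality.

Now let $n=2$, and let $J$ be the rotation by $\pi/2$. Define $w^*$ by $Dw^*=J\Phi Dw$, and set $Z=(w,w^*)$. This map is $C^1$ with Jacobian $\Phi Dw\cdot Dw$, so it is locally quasiregular. Unless it is constant, it is therefore open and discrete, with positive local index at every point \cite{AIM}. The map associated in this way with the linear solution $e\cdot\xi$ is
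\[
Z_e(\xi)=(e\cdot\xi,\ Je\cdot D\phi(\xi)).
\]

Fix $y\in S(0,1)$. By Caffarelli's interior estimates \cite{C91}, there is $s_0\ge c$ such that $B_{2s_0}(y)\subset S(0,3/2)$, $|D\phi|\le C$ in this ball, and $v_y\ge c$ outside $B_{s_0}(y)$. By \eqref{ell}, \eqref{trace} and \eqref{cacc}, $\int_{B_{2s_0}(y)}|DZ|\le C$. So for some disc $B=B_s(y)$ with $s_0<s<2s_0$, the curve $Z(\p B)$ has length at most $C$. Since $Z$ is open or constant, $\diam Z(\overline B)\le C$.

Expanding an inner product in the orthogonal basis $e,Je$ gives
\[
|e|\,(\xi-y)\cdot(D\phi(\xi)-D\phi(y))\le C|Z_e(\xi)-Z_e(y)|\qquad(\xi\in\overline B).
\]
Hence $|Z_e-Z_e(y)|\ge c|e|$ on $\p B$. For $e\ne0$, the point $y$ is the only preimage of $Z_e(y)$ in $\overline B$, so $Z_e$ has degree one at that value. The same inequality shows that, for $y'\in B\setminus\{y\}$, the linear map $e\mapsto Z_e(y')-Z_e(y)$ is invertible. Choose $e$ such that $Y=Z_e-Z$ satisfies $Y(y')=Y(y)$.

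If $|e|$ exceeded a large constant $C$, then $Y-Y(y)$ and $Z_e-Z_e(y)$ would be homotopic on $\p B$ through nonvanishing maps. Then $Y$ would have degree one at $Y(y)$. But $Y$ is associated with the solution $e\cdot\xi-w$, so both $y$ and $y'$ have positive index, a contradiction. Thus $|e|\le C$, and
\[
|w(y')-w(y)|=|e\cdot(y'-y)|\le C|y'-y|.\qedhere
\]
\end{proof}

\begin{theorem}[Global $W^{1,p}$ estimate for the Green's function]\label{green}
Assume \eqref{range} and {\rm(A)}. Let $p$ be conjugate to $q$, and let $\gamma=1-\theta-\frac n{2q}>0$. For every convex domain $V\Subset\Omega$ and every $x_0\in V$,
\[
\|DG_V(\cdot,x_0)\|_{L^p(V)}\le C|V|^{2\gamma/n}.
\]
\end{theorem}

\begin{proof}
Write $G=G_V(\cdot,x_0)$ and $U=V\setminus\{x_0\}$, so that $h_U(y)=\min\{h_V(y),v_y(x_0)\}$. By (S1), $t_0:=\max h_V\le C|V|^{2/n}$.

\emph{Step 1: we show that}
\begin{equation}\label{mass}
\int_{\{h_U\le t\}}G\le Ct\big(1+\log^+(t_0/t)\big)\qquad(t>0).
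\end{equation}
For $k\ge0$, let $h_k=2^{-k-2}h_V(x_0)$, $S_k=S(x_0,h_k)$ and $G_k=G_{S_k}(\cdot,x_0)$. Put $G_{-1}=G$. Lemma \ref{layer} gives
\[
\int_{S_{k+1}}G_k\le Ch_{k+1}\qquad(k\ge-1).
\]
Indeed, $h_V\le Ch_0$ on $S_0$ by \eqref{comp}, and $h_{S_k}\le Ch_k$ on $S_k$ by (S1).

The difference $G_k-G_{k+1}$ is a nonnegative solution in $S_{k+1}$. By (S3), it is at most $Ch_{k+1}^{1-n/2}$ in $S_{k+2}$. Since $n\ge2$, telescoping gives, for $j\ge0$,
\[
\int_{S_j}G\le\int_{S_j}G_{j-1}+C|S_j|\sum_{k=-1}^{j-2}h_{k+1}^{1-n/2}\le C(j+1)h_j.
\]
Thus $\int_{S(x_0,t)}G\le Ct(1+\log(t_0/t))$ for $t\le h_0$.

Suppose that $h_U(y)\le t$ and $h_V(y)>C_1t$, where $C_1$ is large. Then $v_y(x_0)\le t$. By \eqref{comp}, $y\in S(x_0,Ct)$ and $h_0\ge cC_1t\ge Ct$. The remaining points of $\{h_U\le t\}$ lie in $\{h_V\le C_1t\}$, where Lemma \ref{layer} applies. This proves \eqref{mass}.

\emph{Step 2: averaging over sections.} For $y\in U$, let $Q_y=S(y,h_U(y)/4)$. If $\xi\in U$ and $y\in S(\xi,c_0h_U(\xi))$ with $c_0$ small, then \eqref{comp} shows that $\xi\in Q_y$ and $|Q_y|\le Ch_U(\xi)^{n/2}$. Hence
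\[
\int_U\chi_{Q_y}(\xi)\,|Q_y|^{-1}\,dy\ge c\qquad\text{for every }\xi\in U.
\]
Fubini's theorem, Lemma \ref{grad} and (A) give
\[
\int_V|DG|^p\le C\int_U\frac1{|Q_y|}\int_{Q_y}|DG|^p\,d\xi\,dy\le C\int_UG^ph_U^{-\theta p}.
\]

\emph{Step 3: summation.} Let $t=2^{-j}t_0$ with $j\ge0$, and let $U_j=\{t/2<h_U\le t\}$. For $y\in U_j$ we have $Q_y\subset\{h_U\le Ct\}$. So (S3) and \eqref{mass} give $G(y)\le C(j+1)t^{1-n/2}$. Using \eqref{mass} once more,
\[
\int_{U_j}G^ph_U^{-\theta p}\le C(j+1)^p\,t^{(1-n/2)(p-1)+1-\theta p}=C(j+1)^pt^{p\gamma}.
\]
The sum over $j$ is at most $Ct_0^{p\gamma}$.
\end{proof}

\section{$L^\infty$ bounds and H\"older estimates at the boundary}\label{sB}

Assume \eqref{range} and (A). Let $V\Subset\Omega$ be convex, and let $w\in W^{1,2}_0(V)$ solve $Lw=\dv F$. Then $w(x_0)=\int_VF\cdot DG_V(\cdot,x_0)$, and Theorem \ref{green} yields
\begin{equation}\label{sup}
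\|w\|_{L^\infty(V)}\le C|V|^{2\gamma/n}\|F\|_{L^q(V)}.
\end{equation}

\begin{proposition}\label{pzero}
Assume \eqref{range} and {\rm(A)}. Then {\rm(H)} holds for $\varphi=0$.
\end{proposition}

\begin{proof}
Let $\|F\|_{L^q(\Omega)}\le1$. First take a convex domain $V\Subset\Omega$, and let $u\in W^{1,2}_0(V)$ solve $Lu=\dv F$. By \eqref{sup}, $|u|\le C$. For $x\in V$, put
\[
T_H=V\cap S(x,H),\qquad\omega_x(H)=\osc_{T_H}u.
\]
Write $u=w+z$ in $T_H$, where $w\in W^{1,2}_0(T_H)$ and $Lz=0$. By \eqref{sup} and (S1), $|w|\le CH^\gamma$.

We claim that $\osc_{T_{H/4}}z\le\mu'\osc_{T_H}z$ for a fixed $\mu'<1$, whenever $H\notin(h_V(x),4h_V(x))$. For $H\le h_V(x)$ this follows from (S3). For $H\ge4h_V(x)$, the function $z$ vanishes on the nonempty set $\p T_H\cap\p V$. Then $\osc_{T_H}z=\sup z^++\sup z^-$, and we apply Lemma \ref{growth} to $\pm z$. This proves the claim, and so
\[
\omega_x(H/4)\le\mu'\omega_x(H)+CH^\gamma
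\]
for all $H=4^{-k}$, with at most one exception. Iteration gives $\omega_x(H)\le CH^{\beta_0}$ for some $\beta_0>0$ and all $H>0$. In particular,
\[
|u(x)|\le\omega_x(h_V(x))\le Ch_V(x)^{\beta_0}.
\]

Let $x\ne y$ be points of $V$ with $h_V(y)\le h_V(x)$, and set $H=\min\{v_x(y),h_V(x)\}$. The section $S(x,H)$ is interior and does not contain $y$. By (A), $H^\theta\le M|x-y|$. If $H=v_x(y)$, then $|u(x)-u(y)|\le\omega_x(2H)$. Otherwise $|u(x)|+|u(y)|\le CH^{\beta_0}$. In both cases,
\[
|u(x)-u(y)|\le C|x-y|^{\beta_0/\theta}.
\]

Now let $V$ increase to $\Omega$, and extend the solutions by zero. They satisfy a uniform H\"older bound on $\overline\Omega$. By Caccioppoli's inequality they are locally bounded in $W^{1,2}$. A subsequence converges to the required solution.
\end{proof}

\begin{proposition}\label{pbdry}
Assume {\rm(B)}, and let $\|\varphi\|_{C^\alpha(\p\Omega)}\le1$. Then \eqref{DP} with $F=0$ has a solution $u$, with $|u|\le1$ and
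\[
|u(x)-\varphi(\xi)|\le C|x-\xi|^{\alpha\tau/2}\qquad(x\in\Omega,\ \xi\in\p\Omega).
\]
\end{proposition}

\begin{proof}
Extend $\varphi$ to $\overline\Omega$ with $|\varphi|\le1$ and $[\varphi]_{C^\alpha}\le1$. For a convex domain $V\Subset\Omega$, let $u$ solve $Lu=0$ in $V$ with $u=\varphi$ on $\p V$. Then $|u|\le1$. Fix $s>0$, and put
\[
N=\max_{\overline V}\,(u-\varphi-2d/s).
\]
Suppose that $N>0$. The maximum is then attained at a point $x\in V$ with $d(x)<s$. Let $T=V\cap S(x,4h_V(x))$. By (S1) and (B), $\diam T\le4Ms^\tau$, so $\omega:=\osc_T\varphi\le Cs^{\alpha\tau}$.

Since $d$ is concave, there is an affine function $\ell\ge d$ with $\ell(x)=d(x)$. The solution
\[
z=u-\varphi(x)-2\ell/s-\omega
\]
satisfies $z\le u-\varphi-2d/s$ in $\overline T$. Thus $z\le N$ in $T$ and $z\le0$ on $\p T\cap\p V$. Lemma \ref{growth} gives $N-\omega=z(x)\le\mu N$, and hence $N\le Cs^{\alpha\tau}$.

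We have shown that $u-\varphi\le Cs^{\alpha\tau}+2d/s$ for every $s>0$. At each point take $s=d^{1/2}$, and argue likewise for $-u$. This gives $|u-\varphi|\le Cd^{\alpha\tau/2}$ in $V$. Finally, let $V$ increase to $\Omega$ and pass to a locally uniformly convergent subsequence.
\end{proof}

\section{Global H\"older estimates and their sharpness}\label{sH}

We begin with necessity.

\begin{proof}[Proof of Theorem \ref{zero}]
Sufficiency is Proposition \ref{pzero}. Conversely, assume (H) for $\varphi=0$, and let $S(x,h)$ be interior. By (S1), it contains an ellipsoid $E=x+AB_1$, where $A$ is symmetric and positive definite and $|E|$ is comparable to $h^{n/2}$. Let $r$ be the least eigenvalue of $A$, with unit eigenvector $e$. Then $B_r(x)\subset S(x,h)$.

Fix a nonzero radial function $\zeta\in C_c^\infty(B_{1/2})$, and set
\[
F(y)=\zeta(A^{-1}(y-x))\,e,\qquad\eta(y)=(\p_e\zeta)(A^{-1}(y-x)).
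\]
Then $\dv F=\eta/r$ and $\|F\|_{L^q}\le Ch^{n/(2q)}$. Let $u$ be the corresponding solution. Test the equation with the compactly supported function $(u-\e)^+-(u+\e)^-$, and let $\e\to0$. This gives
\[
\mathcal E:=\int_\Omega\Phi Du\cdot Du=\int F\cdot Du=-\frac1r\int u\eta.
\]
On each line parallel to $e$, the function $\eta$ has integral zero and is supported in a segment of length at most $r$. The H\"older estimate for $u$ therefore yields
\[
\mathcal E\le CKh^{n/(2q)}r^{\beta-1}|E|.
\]
On the other hand, testing with $\eta$ and using Lemma \ref{bump},
\[
\frac{c|E|}r\le\frac1r\int\eta^2=-\int\Phi Du\cdot D\eta\le C\mathcal E^{1/2}\Big(\frac{|E|}h\Big)^{1/2}.
\]
So $\mathcal E\ge c|E|h/r^2$. Comparing the two bounds gives $h^{1-n/(2q)}\le CKr^{1+\beta}$. This is (A) with $\theta=(1-\frac n{2q})/(1+\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
It remains to prove (B). Let $S(x,h)$ be interior, and let $\xi\in\p\Omega$ be nearest to $x$. Let $u$ solve \eqref{DP} with $F=0$ and $\varphi(y)=|y-\xi|$. Comparison with affine functions gives $u(y)\ge|y-\xi|$ in $\Omega$. By (H), $u(x)\le CKd(x)^\beta$. By (S3),
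\[
|y-\xi|\le u(y)\le Cu(x)\le CKd(x)^\beta\qquad\text{for }y\in S(x,h/2).
\]
Since $\diam S(x,h)\le2\diam S(x,h/2)$, condition (B) follows.
\end{proof}

For sufficiency we must handle points far from $\p\Omega$ at which $h_\Omega$ is very small. We show that small sections lie close to a line. A solution is then nearly affine near the center of such a section.

By convexity, $|D\phi(x)|\,d(x)\le\osc_\Omega\phi$. Hence $v_x\le2\osc_\Omega\phi$ in $B_{d(x)}(x)$, and
\begin{equation}\label{lip}
v_x(y)\le C|x-y|/d(x)\qquad\text{if }|x-y|\le d(x).
\end{equation}

\begin{lemma}\label{tube}
Assume either that $n\le4$ and {\rm(A)} holds, or that $n\ge5$ and $\phi\in C^{1,\sigma}(\overline\Omega)$ with $\sigma>1-4/n$. There is $\kappa>0$ such that every section $S(x,H)$ with $H\le1$ lies within distance $CH^\kappa d(x)^{-n}$ of a line through $x$.
\end{lemma}

\begin{proof}
Write $T=S(x,H)$ and $d=d(x)$. Take the line through $x$ and a point of $\overline T$ farthest from $x$. Let $b$ be the largest distance from a point of $\overline T$ to this line. Then $\overline T$ contains a triangle of area at least $b^2/2$. If $T$ contains a ball of radius $s$, then $\overline T$ contains the Minkowski average of the ball and the triangle. Hence
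\begin{equation}\label{width}
b^2\le C|T|s^{2-n}\le CH^{n/2}s^{2-n}.
\end{equation}

In the $C^{1,\sigma}$ case, we can take $s=cdH^{1/(1+\sigma)}$. The resulting power of $H$ is $\frac n2-\frac{n-2}{1+\sigma}$, which is positive exactly when $\sigma>1-4/n$.

In general, \eqref{lip} allows $s=cdH$. This settles the cases $n\le3$.

Let $n=4$, and write $|T|=\e H^2$, so that $\e\le C$. The choice $s=cdH$ gives
\begin{equation}\label{w1}
b^2\le C\e d^{-2}.
\end{equation}
For a second bound, take an ellipsoid $E\subset T$ with $|E|\ge c|T|$. Let $V$ be the concentric ellipsoid of half the size, and let $t=\max h_V$. Let $W$ solve $LW=-1$ in $V$ with $W=0$ on $\p V$. By Lemma \ref{layer}, $0\le W\le Ct$. With $\eta$ as in Lemma \ref{bump} for a fixed nonzero $\eta_0\ge0$,
\[
c|E|\le\int\eta=-\int WL\eta\le CtH^3/|E|.
\]
So $T$ contains an interior section of height $t\ge c\e^2H$. By (A), it contains a ball of radius $c\e^{2\theta}H^\theta\ge c'\e^2H^\theta$. Now \eqref{width} gives
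\[
b^2\le C\e^{-3}H^{2-2\theta}.
\]
Multiplying this by the cube of \eqref{w1}, we obtain $b^8\le CH^{2-2\theta}d^{-6}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii) and (iii)]
By Proposition \ref{pzero} and linearity, we may assume that $F=0$ and $\|\varphi\|_{C^\alpha}\le1$. Let $u$ be the solution from Proposition \ref{pbdry}. It suffices to bound $|u(x)-u(y)|$ by a fixed positive power of $\delta=|x-y|$, for small $\delta$. Put $d=d(x)$, and let $a\in(0,1/4)$ be a small constant to be chosen.

If $d\le\delta^a$, Proposition \ref{pbdry} gives $|u(x)-u(y)|\le C\delta^{a\alpha\tau/2}$. So assume that $d>\delta^a$. By \eqref{lip}, $y\in S(x,\delta^{1/2})$.

\emph{Case 1: $h_\Omega(x)>\delta^{1/4}$.} Iterating (S3) between the heights $\delta^{1/4}$ and $\delta^{1/2}$ gives $|u(x)-u(y)|\le C\delta^\nu$ for some $\nu>0$. Under the hypothesis $h_\Omega\ge d^m/M$, this is the only case once $am<1/4$ and $\delta$ is small. Under the other hypotheses, Lemma \ref{tube} is available for the remaining case.

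\emph{Case 2: $h_\Omega(x)\le\delta^{1/4}$.} By Lemma \ref{tube}, $T=S(x,\delta^{1/8})$ lies within distance $b=C\delta^{\kappa/8}d^{-n}$ of a line through $x$. Let $\xi_+$ and $\xi_-$ be the two points where this line meets $\p\Omega$.

We claim that every $\xi\in\overline T\cap\p\Omega$ lies within $Cb/d$ of $\xi_+$ or $\xi_-$. Let $g$ be the Minkowski gauge of $\Omega$ centered at $x$. It is Lipschitz with constant $1/d$, and $g(\xi)=1$. The projection $\xi'$ of $\xi$ onto the line thus satisfies $|g(\xi')-1|\le b/d$. Moreover, $\xi'=x+g(\xi')(\xi_\pm-x)$ for one choice of sign. The claim follows.

Since $|\xi_+-\xi_-|\ge2d$, there is an affine function $\ell$ with $\ell(\xi_\pm)=\varphi(\xi_\pm)$ and $|D\ell|\le1/d$. Then $|u-\ell|\le C/d$ in $\Omega$. By the claim,
\[
|u-\ell|\le\omega:=C(b/d)^\alpha+Cb/d^2\qquad\text{on }\overline T\cap\p\Omega.
\]
Apply Lemma \ref{growth}, with $V=\Omega$, to $\pm(u-\ell)-\omega$. Iterating between the heights $\delta^{1/8}$ and $\delta^{1/4}$ gives
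\[
|u-\ell|\le\omega+C\delta^\nu/d\qquad\text{in }S(x,\delta^{1/4}),
\]
for some $\nu=\nu(n,\lambda,\Lambda)>0$. This section contains both $x$ and $y$, so
\[
|u(x)-u(y)|\le\delta/d+2\omega+C\delta^\nu/d.
\]
Choose $a<\min\{\nu/2,\ \kappa/(16(n+2))\}$. Since $d>\delta^a$, each term is bounded by a constant times a fixed positive power of $\delta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In (a) and (b) we have $v_x(y)\le C|x-y|^{1+\sigma}$. This gives (A) with $\theta=1/(1+\sigma)$ for the stated values of $q$. We check the remaining hypotheses of Theorem \ref{main}.

(a) Let $\xi\in\p\Omega$ be nearest to $x$, and let $\ell$ be the distance to the supporting hyperplane at $\xi$. Suppose that $S(x,h)$ is interior and contains $y$. By (S1), $x-c(y-x)\in\Omega$, so $\ell(y)\le C\ell(x)=Cd(x)$. Uniform convexity gives $|y-\xi|^2\le2R\ell(y)$. Thus (B) holds with $\tau=1/2$.

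(b) We have $\rho d^m\le h_\Omega\le\rho^{-1}d^{1+\sigma}$ and $\diam S(x,h)\le2(h/\rho)^{1/m}$. These give (B) and the last hypothesis in Theorem \ref{main}(iii).

(c) After subtracting a tangent plane at a boundary point, $0\le\phi\le4\rho^{-3}$. Let $\bar h=h_\Omega(x)$. By \cite[Proposition 3.2]{LS}, if $\bar h\le c$, then
\[
c\bar h^{1/2}\le d(x)\le C\bar h^{1/2},\qquad B_{c\bar h^{1/2}/|\log\bar h|}(x)\subset S(x,\bar h)\subset B_{C\bar h^{1/2}|\log\bar h|}(x).
\]
If $\bar h\ge c$, then $\bar h\le C$ and $S(x,\bar h)\supset B_{c'}(x)$ by (S1). Hence (B) holds and $h_\Omega\ge cd^2$. Caffarelli's interior H\"older gradient estimate \cite{C91} provides $\theta_0=\theta_0(n,\lambda,\Lambda)\in(1/2,1)$ such that
\[
x+ct^{\theta_0}(S(x,\bar h)-x)\subset S(x,t\bar h)\qquad(0<t<1).
\]
So (A) holds with $\theta=\theta_0$ whenever $q>\frac n{2(1-\theta_0)}$.
\end{proof}

Our example modifies the singular solutions of Pogorelov and Caffarelli \cite{C93}. The potential is nearly flat along a two-dimensional disc. As one approaches the disc, the dominant direction of $L$ alternates between the two axes of the disc.

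\begin{proof}[Proof of Theorem \ref{example}]
\emph{Step 1: the potentials.} Write $x=(y,z)\in\R^{n-2}\times\R^2$. For $0<\e<1$, set
\[
a=2-\frac4n\in(1,2),\qquad\varrho=(|y|^2+\e^2)^{1/2},\qquad t=\log\varrho,\qquad g(y)=\varrho^a.
\]
The eigenvalues of $D^2g$ are comparable to $\varrho^{a-2}$. Since $(a-2)(n-2)=-2a$,
\[
\det D^2g=a^{n-2}\varrho^{-2a}\big(1-(2-a)|y|^2/\varrho^2\big).
\]
So $k=(\det D^2g)^{-1/2}$ is comparable to $\varrho^a$, and $|D^jk|\le C\varrho^{a-j}$ for $j=1,2$. These constants depend only on $n$. For a small $\delta>0$, independent of $\e$, define
\[
k_1=\delta^{2+\sin t}k,\qquad k_2=\delta^{2-\sin t}k,\qquad\phi=g+\tfrac12(k_1z_1^2+k_2z_2^2).
\]
Then $k_i\le C\delta\varrho^a$ and $|D^jk_i|\le C|\log\delta|^jk_i\varrho^{-j}$. Let $P$ be the block diagonal matrix with blocks $D^2g,k_1,k_2$. In $\overline{B_1}$,
\begin{equation}\label{close}
\|P^{-1/2}D^2\phi\,P^{-1/2}-I\|\le C\delta^{1/2}|\log\delta|,\qquad\det P=\delta^4.
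\end{equation}
Thus, for small $\delta$, the function $\phi$ is convex, and a constant multiple $\phi_\e$ of it satisfies $1\le\det D^2\phi_\e\le\Lambda$. The multiple does not depend on $\e$.

We also have $|D\phi|\le C\varrho^{a-1}$ and $|D^2\phi|\le C\varrho^{a-2}$. Use the second bound when $|x-x'|\le\varrho(x)/2$, and the first otherwise. This gives
\[
|D\phi(x)-D\phi(x')|\le C|x-x'|^{a-1}.
\]
Hence the $C^{1,1-4/n}$ norms are bounded uniformly in $\e$. Conditions (A) and (B) follow as in the proof of Corollary \ref{cor}(a).

\emph{Step 2: barriers.} The operator $\mathcal L=\varrho^a(\det D^2\phi)^{-1}L$ has the same solutions as $L$. By \eqref{close}, $\mathcal L(z_1^2)$ is comparable to $\delta^{-2-\sin t}$, and $\mathcal L(z_2^2)$ is comparable to $\delta^{-2+\sin t}$. Moreover,
\[
|\mathcal L((t-t_0)^2)|\le C\qquad\text{in }V=B_1\cap\{|t-t_0|<1\}.
\]
Let $u$ solve $Lu=0$ in $B_1$ with $u=z_2^2$ on $\p B_1$. Then $0\le u\le1$.

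Suppose that $\sin t_0=1$. Then $\sin t>1/2$ in $V$. The function
\[
b=z_2^2+(t-t_0)^2+\tfrac14(1-z_1^2)
\]
satisfies $b\ge u$ on $\p V$ and $\mathcal Lb\le C\delta^{-3/2}+C-c\delta^{-5/2}<0$ in $V$, if $\delta$ is small. Hence $u\le1/4$ at the points where $z=0$ and $t=t_0$.

Suppose instead that $\sin t_0=-1$ and $t_0\le-2$. We have $1-u=z_1^2+|y|^2$ on $\p B_1$. The same comparison, applied to $1-u$ and
\[
b=z_1^2+(t-t_0)^2+\tfrac14(1-z_2^2)+e^{2t_0+2},
\]
gives $u\ge3/4-e^{-2}>1/2$ at the points where $z=0$ and $t=t_0$.

On $\{z=0,\ |y|\le e^{2\pi}\e\}$, the variable $t$ takes every value in $[\log\e,\log\e+2\pi]$. For small $\e$, both cases therefore occur in $B_{600\e}$, and $\osc_{B_{600\e}}u\ge1/4$.
\end{proof}

\end{document}
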